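\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}

\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ul}{\underline{\lambda}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{hyp}[thm]{Hypothesis}

\title{Confinement and escape of run-and-tumble processes\\ under convex potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We study run-and-tumble processes in $\dR^d$ whose tumbling rate is a monotone function of the slope of a potential along the run. In every dimension, we prove exponential convergence to equilibrium for convex potentials of regular subexponential growth. No smoothness, symmetry or flatness at infinity is required. We then show that, in contrast with the telegraph process on the line, convexity alone does not confine the particle: in dimension three it escapes almost surely from a suitable convex potential of exponential growth.
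\end{abstract}

\noindent\textbf{MSC Classification 2020:} 60J25, 60J05, 35Q92, 92C17.

\section{Introduction}

\subsection{The model and main results}

Flagellated bacteria move along straight runs separated by short tumbles, and they find nutrients by tumbling less often when their environment improves. The velocity jump models of this motion \cite{Alt,ODA} are piecewise deterministic Markov processes in the sense of \cite{Da}. The first question about their long time behavior is whether this rule keeps a bacterium near the source, and the second is how fast an equilibrium is reached.

Let $\sigma$ be a probability measure on the closed unit ball of $\dR^d$, invariant under the orthogonal group, with $\sigma(\{0\})=0$. We consider the process $(X_t,V_t)_{t\ge0}$ with infinitesimal generator
\begin{equation}\label{eq:gen}
\mathcal Lf(x,v)=v\cdot\nabla_xf(x,v)+\lambda\big(U'(x;v)\big)\int\big(f(x,v')-f(x,v)\big)\,\sigma(dv').
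\end{equation}
Here $U'(x;v)$ is the one-sided derivative in the direction $v$ of a potential $U$, which stands for minus the logarithm of the concentration of attractant. The law $\mu_t^{x,v}$ of the process started at $(x,v)$ solves the linear run-and-tumble equation.

On the line, Fontbona, Gu\'erin and Malrieu \cite{FGM1,FGM2} proved that, for velocities $\pm1$, monotone rates favoring inward motion always give exponential convergence to the Gibbs measure of a convex function. A continuum of velocities was treated by Calvez, Raoul and Schmeiser \cite{CRS}. In higher dimension the equilibrium is in general not explicit, unlike that of the Zig-Zag sampler \cite{BRZ}, and its very existence is part of the problem. Mischler and Weng \cite{MW} settled the case of a radial signal with rate $1+\chi\,\mathrm{sgn}$. F\'etique \cite{Fe} allowed general jump kernels when outward rates dominate inward rates by a large enough factor. To our knowledge, the most general result for \eqref{eq:gen} is due to Evans and Yolda\c s \cite{EY1}. They assume that $|\nabla U|$ is bounded above and below at infinity and that $\nabla^2U\to0$, so that a distant particle sees an almost constant gradient. This excludes a potential as simple as $|x_1|+|x_2|$, whose gradient jumps across valleys that attract the particle.

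We ask whether convexity is enough, as it is on the line. The answer depends on the growth of $U$.

\begin{hyp}\label{hyp:lambda}
The function $\lambda$ is nondecreasing on $\dR$, bounded from below by $\ul>0$, continuous on $\dR\setminus\{0\}$, and $\lambda(u)>\lambda(-u)$ for all $u>0$.
\end{hyp}

\begin{hyp}\label{hyp:U}
The potential $U$ is locally semiconvex and tends to $+\infty$ at infinity. There are $\eta>0$, a $C^1$ function $g:\dR\to[g_0,\infty)$ with $g_0>0$ and
\begin{equation}\label{eq:subexp}
\lim_{u\to+\infty}g'(u)=0,
\end{equation}
and a continuous function $\omega$ vanishing at infinity such that, outside a compact set,
\begin{enumerate}[(i)]
\item $\eta\, g(U(x))\le|q|\le g(U(x))$ for every subgradient $q\in\partial U(x)$;
\item $\nabla^2U\ge-\omega\, g(U)\,\mathrm{Id}$ in the sense of distributions.
\end{enumerate}
\end{hyp}

Condition (ii) is automatic for convex potentials. Condition (i) says that the slope has a constant order of magnitude on each level set, and \eqref{eq:subexp} that the growth is subexponential.

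\begin{thm}[Convergence to equilibrium]\label{th:conv}
Under Hypotheses \ref{hyp:lambda} and \ref{hyp:U}, in any dimension $d\ge1$, the process has a unique invariant probability measure $\mu$. There exist $K,\kappa,\gamma>0$ such that, for all $(x,v)$ and $t\ge0$,
\[
\|\mu_t^{x,v}-\mu\|_{\mathrm{TV}}\le Ke^{\kappa|x|}e^{-\gamma t}.
\]
\end{thm}

\begin{ex}[Admissible potentials]
If $U$ is convex and $q\in\partial U(x)$, then $U(x)-U(0)\le|q||x|\le\sup_{B(x,|x|)}U-U(x)$. Hence Theorem \ref{th:conv} applies to every convex $U$ such that $U(x)/|x|^p$ is bounded above and below by positive constants at infinity, for some $p\ge1$: take $g(u)$ of order $u^{1-1/p}$. This includes all coercive Lipschitz convex functions, in particular the polyhedral ones, and all strongly convex functions with bounded Hessian. It also applies to $\exp((1+\|x\|)^\beta)$, for any norm and $0<\beta<1$.
\end{ex}

\begin{rem}[Earlier results]
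With $g$ constant, the theorem covers the potentials and rates of \cite[Theorem 1.1]{EY1}, and only a lower bound on the Hessian is needed. The continuity of $\lambda$ is not used when $g(u)\to\infty$. Thus the choice $d=1$, $U(x)=x^2/2$, with $\sigma$ uniform on $\{\pm1\}$, gives back the exponential convergence in \cite[Theorem 1.2]{FGM2}.
\end{rem}

Our second result shows that a growth condition cannot be avoided, even for the standard model in physical space. We set $\mathrm{sgn}(0)=1$.

\begin{thm}[Escape from a convex potential]\label{th:escape}
Let $d=3$, let $\sigma$ be uniform on the unit sphere and let $\lambda=1+\chi\,\mathrm{sgn}$. For every $\chi<1$ close enough to $1$, there is a convex function $U:\dR^3\to\dR$, tending to $+\infty$ at infinity, such that
\[
|X_t|\xrightarrow[t\to\infty]{}\infty\quad\text{almost surely, from every initial condition.}
\]
In particular there is no invariant probability measure. Moreover, for some $c,C>0$, one has $cU(x)\le|q|\le CU(x)$ for all large $x$ and all $q\in\partial U(x)$.
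\end{thm}

This potential satisfies all of Hypothesis \ref{hyp:U}, with $g(u)=C\sqrt{1+u^2}$, except \eqref{eq:subexp}. So in Theorem \ref{th:conv} one cannot replace ``$g'$ tends to $0$'' by ``$g'$ is bounded''.

The difficulty in Theorem \ref{th:conv} is that the potential does not decrease on average during one run, since at the bottom of a valley most directions go uphill. We look at $U$ from infinity, where it becomes a convex function without critical point, and argue by induction on the dimension of the set of its subgradients. A reflection gives the sign of the drift along the valleys. The induction is close in spirit to the method of induced chains for random walks in orthants \cite{FMM}, and we use state-dependent drift conditions as in \cite{MT2}.

In Theorem \ref{th:escape} the valley is a helix, and the particle climbs it. Each descent overshoots slightly, which lifts the particle to much higher level sets passing very close to the valley. These level sets contain straight segments leaning upstream, and a long descent along one of them ends higher up the valley than it started. We build $U$ from a prescribed family of nested convex sets, a classical device which has produced several counterexamples in optimization; see \cite{BP} and its references.

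The constants in Theorem \ref{th:conv} come from compactness and, unlike those of \cite{FGM2,EY1}, are not explicit. We do not treat the non-uniform tumbling kernels of \cite{EY2}, nor potentials such as $x_1^2+x_2^4$, which violate (i). We do not know whether Theorem \ref{th:escape} holds in dimension two.

The next subsection fixes the notation. Section \ref{sec:limit} describes the limit potentials and Section \ref{sec:drift} establishes the drift under them. Theorem \ref{th:conv} is proved in Section \ref{sec:conv}. Section \ref{sec:escape}, which can be read independently, proves Theorem \ref{th:escape}.

\subsection{Preliminaries}

Speeds are bounded and rates are locally bounded, so the process does not explode. We mostly work with the \emph{tumble chain} $(Y_n)$ of its positions at successive tumbles. For $s\in[g_0,\infty)$ put $\lambda_s(u)=\lambda(su)$. Put also $\lambda_\infty(u)=\lambda(\pm\infty)$ for $\pm u>0$ and $\lambda_\infty(0)=\lambda(0)$; the value $+\infty$ is allowed. Given a potential $\varphi$, the chain associated with $(\varphi,s)$ is
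\begin{equation}\label{eq:chain}
Y_{n+1}=Y_n+T(Y_n,v_{n+1},E_{n+1})\,v_{n+1},\qquad
T(z,v,E)=\inf\Big\{t:\int_0^t\lambda_s(\varphi'(z+uv;v))\,du>E\Big\},
\end{equation}
where the $v_n$ have law $\sigma$, the $E_n$ are standard exponential variables, and all are independent. The original chain corresponds to $(U,1)$, with $\lambda_1=\lambda$. We always have $T\le E/\ul$, and this provides all the moment bounds used below.

We use Harris' theorem in the form given in \cite{HM}. Let $P$ be a Markov kernel such that $PW\le W/2+C_0$ for some $W\ge0$, and assume that $P(z,\cdot)$ dominates a fixed nonzero measure for all $z\in\{W\le5C_0\}$. Then $P$ has a unique invariant law $\mu$, and $\|P^n(z,\cdot)-\mu\|_{\mathrm{TV}}\le C\rho^n(1+W(z))$ for some $\rho<1$.

\section{The potential seen from infinity}\label{sec:limit}

\subsection{Limit potentials}

Let $\cC$ be the set of convex $1$-Lipschitz functions $\varphi$ on $\dR^d$ with $\varphi(0)=0$, all of whose subgradients have norm at least $\eta$. It is stable under the shifts $\varphi^z=\varphi(z+\cdot)-\varphi(z)$. Let $S\subset[g_0,\infty]$ be the compact set of limit points of $g(u)$ as $u\to+\infty$.

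We say that $\varphi_n$ \emph{approaches} $\varphi$ if $\varphi_n\to\varphi$ locally uniformly and if, for every ball and every $\varepsilon>0$, the function $\varphi_n+\varepsilon|\cdot|^2$ is convex on that ball for large $n$. Then $\varphi$ is convex, and two standard facts hold. First, along any line, the slopes of $\varphi_n$ are locally bounded and converge to that of $\varphi$ wherever the latter is continuous. Second,
\begin{equation}\label{eq:subgrad}
\text{every }q\in\partial\varphi(z)\text{ is a limit of some }q_n\in\partial\varphi_n(z_n)\text{ with }z_n\to z,
\end{equation}
as one sees by minimizing $\varphi_n(z')-q\cdot z'+|z'-z|^2$ near $z$. In particular $\cC$ is compact for locally uniform convergence.

For $\varphi\in\cC$, the closure $Q$ of the set of all its subgradients is convex \cite[Theorems 23.4 and 23.5]{Ro}. Its point of least norm gives a unit vector $e$ such that
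\begin{equation}\label{eq:cone}
e\cdot q\ge\eta\quad\text{for all }q\in Q.
\end{equation}
Write the affine hull of $Q$ as $p+H$, where $H$ is a linear subspace and $p\perp H$. We call $\dim H$ the \emph{rank} of $\varphi$. If $\pi$ is the orthogonal projection onto $H$, then
\begin{equation}\label{eq:split}
\varphi(z)=\varphi(\pi z)+p\cdot z.
\end{equation}
The rank is invariant under shifts, and it is lower semicontinuous by \eqref{eq:subgrad}.

\begin{lem}[Loss of rank at infinity]\label{lem:rank}
If $\varphi\in\cC$, $y_n\in H$ and $|y_n|\to\infty$, then every limit point of $\varphi^{y_n}$ has smaller rank than $\varphi$.
\end{lem}

\begin{proof}
We may assume that $y_n/|y_n|\to u\in H$. Let $(z_n)$ be bounded and $q_n\in\partial\varphi(y_n+z_n)$. For any $q\in\partial\varphi(z)$ we have $(q_n-q)\cdot(y_n+z_n-z)\ge0$, whence $\liminf q_n\cdot u\ge q\cdot u$. By \eqref{eq:subgrad}, all subgradients of the limit lie in the face of $Q$ where $q\cdot u$ is maximal. Since $u\in H\setminus\{0\}$, this face has dimension less than $\dim H$.
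\end{proof}

\subsection{Continuity of the tumble chain}

\begin{lem}[Continuity]\label{lem:cont}
Assume that $\varphi_n$ approaches $\varphi\in\cC$ and that $s_n\to s\in S$. Construct the chains $Y^{(n)}$ and $Y$ associated with $(\varphi_n,s_n)$ and $(\varphi,s)$ from the origin, with the same variables $v_j,E_j$. Then $Y_j^{(n)}\to Y_j$ almost surely for every $j$.
\end{lem}

\begin{proof}
By induction and shifting, it is enough to treat $j=1$.

The set $Z=\{z:z\cdot\nabla\varphi(z)=0\}$ is negligible. Otherwise, by Alexandrov's theorem, it has a density point $z\in Z$ at which $\varphi$ has a Hessian $M\ge0$. Differentiating the relation that defines $Z$ gives $\nabla\varphi(z)+Mz=0$. Hence $z\cdot Mz=0$, so $Mz=0$ and $\nabla\varphi(z)=0$, which is impossible.

Therefore, for $\sigma$-almost every $v$, the slope $\varphi'(tv;v)$ is nonzero for almost every $t$, and the rates in \eqref{eq:chain} converge for almost every $t$. If $s<\infty$ or $\lambda$ is bounded, their integrals converge by dominated convergence. In the remaining case, let $t_0\le\infty$ be the time at which the slope of $\varphi$ becomes positive. On $[0,t]$ with $t<t_0$ the rates are eventually bounded by $\lambda(0)$, while for $t>t_0$ their integrals tend to $+\infty$ by Fatou's lemma. Since all rates are at least $\ul$, the run durations converge in both cases.
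\end{proof}

Consequently, for every $n$, the function
\[
u_n(\varphi,s)=\dE_0[\varphi(Y_n)]
\]
is continuous on $\cC\times S$. Note that $\dE_z[\varphi(Y_n)-\varphi(z)]=u_n(\varphi^z,s)$.

\section{The drift under a limit potential}\label{sec:drift}

The aim of this section is the following result.

\begin{prop}[Uniform descent]\label{prop:drift}
For all large $N$, one has $u_N\le-2$ on $\cC\times S$.
\end{prop}

\subsection{Two lemmas}

\begin{lem}[Drift along a valley]\label{lem:reflect}
Let $(\varphi,s)\in\cC\times S$, with $p\ne0$ in \eqref{eq:split}. There is $c>0$ such that $\dE_z[p\cdot(Y_1-z)]\le-c$ for all $z$.
\end{lem}

\begin{proof}
Let $\bar v$ be the reflection of $v$ across $p^\perp$, so that $\pi\bar v=\pi v$. The slopes of $\varphi$ along the runs $z+tv$ and $z+t\bar v$ are $a(t)+p\cdot v$ and $a(t)-p\cdot v$, with the same function $a$, and $|a|\le|\pi v|$. Thus $T(z,v,E)\le T(z,\bar v,E)$ when $p\cdot v>0$. By the symmetry of $\sigma$,
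\[
\dE_z[p\cdot(Y_1-z)]=-\int_{p\cdot v>0}(p\cdot v)\,\dE\big[T(z,\bar v,E)-T(z,v,E)\big]\,\sigma(dv).
\]
The set where $|\pi v|<p\cdot v/2$ has positive measure. On it, the last expectation is at least $1/\lambda_s(-p\cdot v/2)-1/\lambda_s(p\cdot v/2)$, which is positive and does not depend on $z$.
\end{proof}

\begin{lem}[From pointwise to uniform descent]\label{lem:unif}
Let $\cK\subset\cC\times S$ be compact and stable under shifts. Assume that at each point of $\cK$ some $u_n$ is negative. Then $u_N\le-2$ on $\cK$ for all large $N$.
\end{lem}

\begin{proof}
By continuity and compactness, there are $\varepsilon>0$ and a measurable map $n:\cK\to\{1,\dots,n_0\}$ such that $u_{n(\varphi,s)}(\varphi,s)\le-\varepsilon$. Set $\tau_0=0$ and $\tau_{j+1}=\tau_j+n(\varphi^{Y_{\tau_j}},s)$. Then $\varphi(Y_{\tau_j})+\varepsilon j$ is a supermartingale. The first index $J$ with $\tau_J\ge N$ satisfies $N/n_0\le J\le N$ and $\tau_J\le N+n_0$. Optional stopping gives $u_N\le-\varepsilon N/n_0+n_0/\ul$.
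\end{proof}

\subsection{Induction on the rank}

\begin{proof}[Proof of Proposition \ref{prop:drift}]
The set $\cK_k$ of pairs $(\varphi,s)$ with rank at most $k$ is compact and stable under shifts. We prove the statement on $\cK_k$ by induction. By Lemma \ref{lem:unif}, it is enough to show that $\inf_nu_n(\varphi,s)<0$ for each fixed $(\varphi,s)$ of rank $k$. If $k=0$, then $\varphi(z)=p\cdot z$ with $|p|\ge\eta$, and Lemma \ref{lem:reflect} applies.

Let $k\ge1$ and choose $N$ such that $u_N\le-2$ on $\cK_{k-1}$. Since $\varphi^z=\varphi^{\pi z}$, Lemmas \ref{lem:rank} and \ref{lem:cont} show that $u_N(\varphi^z,s)\le-1$ when $|\pi z|$ is large. Hence there is $M>0$ such that
\begin{equation}\label{eq:far}
\dE_z[\varphi(Y_N)-\varphi(z)]\le-1\quad\text{whenever }|\varphi(\pi z)|>M.
\end{equation}

\emph{Case $p\ne0$.} Let $\theta$ be a $C^2$ function with $\theta'=0$ on $(-\infty,M]$, $\theta'=1$ near $+\infty$, and $0\le\theta''\le\varepsilon$. Set $\Psi(z)=p\cdot z+\theta(\varphi(\pi z))$, so that $\varphi\le\Psi+C$. Write $\theta'$ for $\theta'(\varphi(\pi z))$. By \eqref{eq:split} and Taylor's formula,
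\[
\dE_z[\Psi(Y_N)-\Psi(z)]\le(1-\theta')\,\dE_z[p\cdot(Y_N-z)]+\theta'\,\dE_z[\varphi(Y_N)-\varphi(z)]+\varepsilon N^2/\ul^2 .
\]
By Lemma \ref{lem:reflect} and \eqref{eq:far}, the right-hand side is at most $-\min(cN,1)+\varepsilon N^2/\ul^2$ for every $z$. This is negative for small $\varepsilon$, so $u_{jN}\to-\infty$.

\emph{Case $p=0$.} Now $\varphi=\varphi\circ\pi$. We show that the skeleton $(Y_{jN})_j$ spends a finite mean time in $I=\{|\varphi|\le M\}$. By \eqref{eq:far} and the exponential moments of the runs, for small $\kappa>0$ the sequence $e^{\kappa\varphi(Y_{jN})}$ is a supermartingale as long as $\varphi(Y_{jN})<-M$. So, from $\{\varphi\le-M-1/\kappa\}$, the skeleton never reaches $I$ with probability at least $1/2$.

If $\big|v/|v|+e\big|\le\eta/2$, then \eqref{eq:cone} shows that $\varphi$ has slope at most $-\eta|v|/2$ in the direction $v$ everywhere, and the rate is then at most $\lambda(0)$. Hence, from any point of $I$, with probability at least some $q>0$, the next $N$ runs have such directions and the first one is long enough to reach $\{\varphi\le-M-1/\kappa\}$. The mean number of visits to $I$ is therefore at most $2/q$. By \eqref{eq:far},
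\[
u_{jN}\le-j+(1+N/\ul)\,2/q\longrightarrow-\infty.\qedhere
\]
\end{proof}

\section{Convergence to equilibrium}\label{sec:conv}

We return to the potential $U$ and prove Theorem \ref{th:conv}. Define
\[
\Phi(x)=\int_{\min U}^{U(x)}\frac{du}{g(u)}.
\]
This function is Lipschitz by Hypothesis \ref{hyp:U}(i). It tends to infinity because $g$ grows at most linearly.

\begin{lem}[Drift far from the source]\label{lem:far}
There are $N$ and $R$ such that $\dE_x[\Phi(Y_N)-\Phi(x)]\le-1$ for $|x|\ge R$.
\end{lem}

\begin{proof}
Take $N$ as in Proposition \ref{prop:drift}, and suppose that the inequality fails along a sequence $x_n\to\infty$. Set $s_n=g(U(x_n))$ and $\varphi_n=(U(x_n+\cdot)-U(x_n))/s_n$. The tumble chain from $x_n$ is a translate of the chain associated with $(\varphi_n,s_n)$.

Outside a compact set, $|\nabla\log g(U)|\le|g'(U)|$. So \eqref{eq:subexp} gives $g(U(x_n+\cdot))/s_n\to1$ locally uniformly. By Hypothesis \ref{hyp:U} and \eqref{eq:subgrad}, along a subsequence $s_n\to s\in S$ and $\varphi_n$ approaches some $\varphi\in\cC$. Moreover $\Phi(x_n+\cdot)-\Phi(x_n)\to\varphi$ locally uniformly. By Lemma \ref{lem:cont} and dominated convergence, $\dE_{x_n}[\Phi(Y_N)-\Phi(x_n)]\to u_N(\varphi,s)\le-2$, a contradiction.
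\end{proof}

\begin{lem}[Lyapunov function]\label{lem:lyap}
There are $\kappa,\gamma,C_0>0$ such that $W=e^{\kappa\Phi}$ satisfies $\dE_{x,v}[W(X_t)]\le C_0e^{-\gamma t}W(x)+C_0$ for all $x,v,t$.
\end{lem}

\begin{proof}
Let $\tau_k$ be the time of the $(kN+1)$-th tumble and $M_k=e^{\gamma\tau_k}W(X_{\tau_k})$. Given the past, $\tau_{k+1}-\tau_k$ is bounded by a sum of $N$ exponential variables of rate $\ul$. By Lemma \ref{lem:far}, if $\kappa$ and then $\gamma$ are small, there is $\rho<1$ such that
\[
\dE[M_{k+1}\mid\mathcal F_{\tau_k}]\le\rho M_k+Ce^{\gamma\tau_k}\mathbf 1_{\{|X_{\tau_k}|<R\}}.
\]
The rate is bounded on $B(0,R)$, so $\sum_k\dE[e^{\gamma\tau_k};\,\tau_k\le t,\,|X_{\tau_k}|<R]\le Ce^{\gamma t}$. Summing the previous inequality over $k$ gives
\[
\sum_k\dE[M_k;\,\tau_k\le t]\le C\big(W(x)+e^{\gamma t}\big).
\]
On $\{\tau_k\le t<\tau_{k+1}\}$ we have $e^{\gamma t}W(X_t)\le M_k\exp\big((\gamma+\kappa\,\mathrm{Lip}\,\Phi)(\tau_{k+1}-\tau_k)\big)$, and the last factor has bounded conditional mean. The event $\{t<\tau_0\}$ contributes at most $CW(x)$ in the same way. The lemma follows.
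\end{proof}

\begin{lem}[Minorization]\label{lem:minor}
For every $R>0$ and every large enough $t$, there is $c>0$ such that $\mu_t^{x,v}\ge c\,\mathrm{Leb}|_{B(0,1)}\otimes\sigma$ for all $|x|\le R$ and all $v$.
\end{lem}

\begin{proof}
Up to time $t$ the rates are bounded above and below. Consider the trajectories with exactly three tumbles, run durations $t_0,\dots,t_3$ and velocities $v,v_1,v_2,v_3$. The law of $(t_0,t_3,t_1,v_1,v_2,v_3)$ dominates a multiple of $dt_0\,dt_3\,dt_1\,\sigma^{\otimes3}$ on the admissible set.

Choose $r_0>0$ with $\sigma(|v|\ge r_0)>0$. Fix $t_0,t_3\le1$, $v_2$, $v_3$ and $|v_1|=r\ge r_0$, and put $\tau=t-t_0-t_3$. The map $(t_1,u)\mapsto t_1ru+(\tau-t_1)v_2$ is Lipschitz on $[0,\tau]\times\mathbb S^{d-1}$. Its image contains $B(0,r_0\tau)$, by the intermediate value theorem applied to $|z-(\tau-t_1)v_2|-rt_1$. So the image measure dominates a multiple of Lebesgue measure on that ball. If $r_0(t-2)>R+3$, the translate of this ball by $x+t_0v+t_3v_3$ contains $B(0,1)$.
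\end{proof}

\begin{proof}[Proof of Theorem \ref{th:conv}]
The set $\{W\le5C_0\}$ is bounded. By Lemmas \ref{lem:lyap} and \ref{lem:minor}, Harris' theorem applies to the transition kernel at a fixed large time. By uniqueness, its invariant law is invariant for the whole semigroup. The distance to this law is nonincreasing in time and $\Phi(x)\le C(1+|x|)$, which gives the result.
\end{proof}

\section{Escape along a helix}\label{sec:escape}

We now prove Theorem \ref{th:escape}. The notation of this section is independent of Sections \ref{sec:limit}--\ref{sec:conv}.

After rescaling space and time, the rate is $1$ when the slope is negative and $1/\delta$ otherwise, where $\delta=(1-\chi)/(1+\chi)$. For a convex potential, let $s_*=\inf\{s\ge0:U'(z+sv;v)\ge0\}$ be the end of the descent from $z$ in the direction $v$. The duration of the run can be written
\begin{equation}\label{eq:run}
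T=S+\delta E'\,\mathbf 1_{\{E>s_*\}},\qquad S=\min(s_*,E),
\end{equation}
with independent standard exponential variables $E$ and $E'$.

\subsection{The potential}

Let $a\ge2$ be a constant, chosen at the end. Define $\alpha$ by $\delta=\alpha^{47/2}$, and set
\[
L=\alpha^{-10},\qquad B=\alpha^{-1},\qquad b=\alpha^{100},\qquad\varepsilon=a/L,\qquad\ell=L\sqrt\delta=\alpha^{7/4}.
\]
We always assume that $\alpha$ is small enough in terms of $a$. Unless otherwise stated, $c$ and $C$ are positive constants independent of $a$ and $\alpha$.

Write $z=(x,y)\in\dR\times\mathbb C$ and $\xi=x/L$. Let $n_t=e^{it}$ and $u_t=-ie^{it}$, and denote by a dot the real scalar product. The valley will be the helix $y=n_\xi$. We put
\[
r=r(z)=|y-n_\xi|,\qquad h=h(z)=(|y|-1)_+\le r.
\]
Let $f$ be the $C^1$ function equal to $1$ on $(-\infty,0]$, such that $f(\beta+\varepsilon\sin\beta)=\cos\beta$ for $\beta\in[0,1]$, and affine afterwards. Then $|f'|\le1$ and $-2\le f''\le0$, with $f''\le-1/2$ on $(0,1)$. For $t\in\dR$ define the convex functions
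\[
F_t(z)=n_t\cdot y-f(\xi-t-\varepsilon\,u_t\cdot y)+b(\xi-t),\qquad G_t(z)=|y-n_{t+\alpha}|-B(t+\alpha-\xi),
\]
and set
\[
U(z)=\sup_{t\in\dR}e^{At}\max\big(F_t(z),G_t(z)\big).
\]
Here $A$ is very large in terms of $a$ and $\alpha$. The function $U$ is convex, and the screw motion $(x,y)\mapsto(x+Lu,e^{iu}y)$ multiplies it by $e^{Au}$. It will be made coercive at the end of the proof.

The set $\{G_t\le0\}$ is a thin cone with apex on the helix. Up to the negligible term in $b$, the set $\{F_t\le0\}$ is a cylinder whose boundary contains an arc of the helix and whose rulings have direction $(a,u_t)$.

We write $\beta=\xi-t$. Since $u_t\cdot n_\xi=-\sin\beta$, we have for $\beta\le1$
\begin{equation}\label{eq:F}
\big|F_t(z)-n_t\cdot(y-n_\xi)+(1-\cos\beta)\mathbf 1_{\{\beta<0\}}-b\beta\big|\le\varepsilon r.
\end{equation}
Since $n_t\cdot y-1\le h$ for all $t$, this implies
\begin{equation}\label{eq:Fup}
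F_t(z)\le h+3\alpha r+b\qquad\text{for }\beta\le2\alpha.
\end{equation}

\begin{lem}[Size of the potential]\label{lem:size}
If $A$ is large enough, the following holds.
\begin{enumerate}[(i)]
\item $|A^{-1}\log U-\xi-h/b|\le10$ everywhere.
\item $U(z)\ge b\exp\big(A(\xi-\alpha+\frac r{B+1}-b)\big)$, and $G_t(z)\le0$ for $t\ge\xi-\alpha+\frac r{B-1}$.
\item If $|y|\le5$ and $t'\ge\xi-1$, then $\sup_{t\le t'-b}e^{At}\max(F_t(z),G_t(z))<be^{At'}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\bar t=\xi+h/b+1$. The inequality $f(u)\ge1-u_+$ gives $\max(F_t,G_t)\le B(\bar t-t)_+$ for all $t$. This yields (iii) and the upper bound in (i). If $|y|\ge1$, choose $t\in[\bar t-9,\bar t-2]$ with $n_t=y/|y|$; then $F_t\ge b$. If $|y|<1$, then $G_{\xi-1}\ge b$. This gives the lower bound in (i). Finally, with $u=t+\alpha-\xi$, we have $r-|u|-Bu\le G_t\le r+|u|-Bu$. Taking $u=\frac r{B+1}-b$ and $u\ge\frac r{B-1}$ gives (ii).
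\end{proof}

The supremum defining $U(z)$ is attained. We call \emph{active} at $z$ any function $F_t$ or $G_t$ that attains it; an active function is positive at $z$. By (ii) and (iii), when $|y|\le5$,
\begin{equation}\label{eq:active}
t\ge\xi-\alpha-2b\ \text{ for every active function},\qquad t\le\xi-\alpha+\tfrac r{B-1}\ \text{ if $G_t$ is active}.
\end{equation}

\subsection{The length of a descent}

Given $z$, write the velocity as $v=(v_0,w)$ with $w=|w|\,u_{\xi-\theta}$. The angle $\theta$ is uniform on $(-\pi,\pi]$ and independent of $(v_0,|w|)$, and $\dE[1/|w|]<\infty$. We have
\[
n_t\cdot w=|w|\sin(\beta-\theta),\qquad u_t\cdot w=|w|\cos(\beta-\theta).
\]
Put $m=\big|v_0-a|w|\big|$. Since $v_0^2+|w|^2=1$,
\begin{equation}\label{eq:m}
m\le1/4\quad\Longrightarrow\quad|w|\ge1/(2a)\ \text{ and }\ v_0\ge a|w|/2.
\end{equation}
The index $s$ denotes quantities evaluated at $z_s=z+sv$, and $Y_1=z_T$.

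\begin{lem}[Upper bounds]\label{lem:descent}
Assume that $h\le\sqrt\delta$ and $|w|\ge\alpha^2$. There is $D=D(z,v)\ge0$ such that
\begin{equation}\label{eq:step}
T|w|\le3r+D+Cb+\delta E',\qquad r(Y_1)\le(1+C\alpha)r+2D+Cb+2\delta E',
\end{equation}
with the following properties.
\begin{enumerate}[(a)]
\item $D\le C\alpha$.
\item For each $K$ there is $K'$ such that $D\le C(h+\alpha r+b)/|\sin\theta|$ when $r\le K\alpha$ and $|\sin\theta|\ge K'\alpha$.
\item If $\sin\theta<0$, then $D\le s_*|w|\le(2r+21b)/|\sin\theta|$.
\item Let $r\le\delta/\alpha$, and let $\theta$ be at distance at least $\alpha^{1.9}$ from $\{0,\alpha,\pm\pi\}$. If $\theta\notin[0,\alpha]$, then $D\le C\delta\alpha^{-4}$. If $\theta\in[0,\alpha]$ and $m\ge1/4$, then $D/|w|\le C\delta\alpha^{-6}+CL\sqrt{h+\delta}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $s<s_*$. Since $U(z_s)\le U(z)$, Lemma \ref{lem:size}(i) gives $h_s\le h+b(20+s/L)$. Hence $s|w|\le3+bs/L$, and then
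\[
s/L\le4\alpha^8,\qquad h_s\le h+21b.
\]
A function active at $z_s$ has negative slope there, because $U$ does. Being convex, it is decreasing and positive along $[z,z_s]$.

Suppose that $G_t$ is active at $z_s$. By \eqref{eq:active}, $|n_{t+\alpha}-n_{\xi_s}|\le r_s/(B-1)+2b$. The inequality $G_t(z_s)\le G_t(z)$ then gives
\[
r_s\le r+\frac{2r_s}{B-1}+4b+\frac{(B+1)s}L.
\]
Together with $s|w|\le r+r_s+s/L$, this yields $r_s\le(1+C\alpha)r+Cb$ and $s|w|\le3r+Cb$.

Let $D$ be the supremum of $s|w|$ over the times $s<s_*$ at which some $F_t$ is active, and $D=0$ if there are none. At such times $r_s\le r+2D$, so \eqref{eq:step} follows from \eqref{eq:run}. Fix such a pair $(s,t)$. By \eqref{eq:active}, $\beta\le\alpha+C\alpha^8$.

(a) The positivity of $F_t$ at $z$ and $z_s$ shows that both $y$ and $y_s$ lie in
\[
\{y':\ n_t\cdot y'\ge1-C\alpha^2,\ |y'|\le1+\alpha^2\}\subset B(n_t,C\alpha).
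\]
Thus $s|w|\le C\alpha$, and moreover $|n_t-n_\xi|\le r+C\alpha$.

(b) We have $F_t(z_s)-F_t(z)=s|w|\sin(\beta-\theta)+O(\varepsilon s)$, and $0<F_t(z_s)\le F_t(z)$. With \eqref{eq:Fup}, this gives
\begin{equation}\label{eq:cross}
|\sin(\beta-\theta)|\ge\alpha^3\quad\Longrightarrow\quad s|w|\,|\sin(\beta-\theta)|\le2(h+3\alpha r+b).
\end{equation}
Since $|\sin(\beta-\theta)+\sin\theta|\le|n_t-n_\xi|\le(K+C)\alpha$, we may take $K'=2(K+C)$.

(c) For every $s<s_*$ we have $1-r+s|w||\sin\theta|\le n_\xi\cdot y_s\le1+h+21b$.

(d) For $\theta<0$ use (c). Let $\theta>0$. By \eqref{eq:F} and $F_t(z)>0$, either $0\le\beta\le\alpha+C\alpha^8$, or $1-\cos\beta\le2r$ and so $\beta$ is within $\alpha^8$ of $2\pi\mathbb Z$. Hence \eqref{eq:cross} gives $s|w|\le C\delta\alpha^{-4}$, unless $\theta\in[0,\alpha]$ and $|\beta-\theta|\le2\alpha^3$.

In that last case $\beta\ge\alpha^{1.9}/2$, so the argument of $f$ stays in $(0,1)$ along $[z,z_s]$. The second derivative of $F_t$ along this segment is at least
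\[
\frac{(v_0-a|w|\cos(\beta-\theta))^2}{2L^2}\ge\frac c{L^2}.
\]
As $F_t$ is decreasing and positive on it, $cs^2/(2L^2)\le F_t(z)\le h+4\delta$.
\end{proof}

The next lemma is the source of the escape. Given a constant $C_1$, let
\[
\cG=\big\{z:\ r\le C_1\delta,\ \ n_{\xi-\beta}\cdot(y-n_\xi)\ge\delta\ \text{ for all }\beta\in[0,\alpha]\big\}.
\]

\begin{lem}[Long descents]\label{lem:long}
There is $k=k(a)>0$ such that $s_*\ge k\ell/m$ whenever $z\in\cG$, $\theta\in[\alpha/3,2\alpha/3]$ and $\sqrt\alpha\le m\le1/4$.
\end{lem}

\begin{proof}
In this proof $c$ and $C$ may depend on $a$, but not on $k\le1$. Set $s_1=k\ell/m$, so that $k\ell\le s_1\le\alpha^{5/4}$, and let $\phi(t,s)=F_t(z_s)$. We have
\[
\partial_s\phi=|w|\sin(\beta-\theta)-f'(\xi_s-t-\varepsilon u_t\cdot y_s)\,\frac{v_0-a|w|\cos(\beta-\theta)}L+\frac{bv_0}L.
\]
By \eqref{eq:m}, $\partial_t\partial_s\phi\le-c$ for $|\beta|\le1/2$ and $s\le s_1$. Moreover there is $t_*=\xi-\theta+O(\alpha^{10})$ with $\partial_s\phi(t_*,0)=0$, and $\partial_s^2\phi(t_*,\cdot)\le Cm^2/L^2$. Since $m^2s_1^2/L^2=k^2\delta$, we get
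\begin{equation}\label{eq:slope}
\partial_s\phi(t,s_1)\le-c(t-t_*)+Ck^2\delta/s_1\qquad\text{for }t_*\le t\le\xi+1/2.
\end{equation}

We now locate the active index at $z_{s_1}$. By convexity and \eqref{eq:F}, $\phi(t_*,s_1)\ge\phi(t_*,0)\ge\delta/2$. Next,
\[
\partial_tF_t(z)=-u_t\cdot y+f'(\xi-t-\varepsilon u_t\cdot y)(1+\varepsilon n_t\cdot y)-b.
\]
This equals $-b$ on the helix when $\beta\in[0,1]$, and it is $3$-Lipschitz in $y$ for $|y|\le2$. As $r_{s_1}\le3s_1$, we obtain $|\partial_t\phi(t,s_1)|\le10s_1$ for $0\le\xi_{s_1}-t\le1$. Thus $\phi(t',s_1)\ge\delta/4\ge b$ for $t'=t_*+\delta/(40s_1)$. By Lemma \ref{lem:size}(iii), a function active at $z_{s_1}$ has index
\[
t\ge t_*+\delta/(80s_1).
\]
It is not of type $G$, since \eqref{eq:active} would give $t\le\xi-0.9\alpha<t_*$. Also
\[
|y_{s_1}|^2\le1+C\delta-c\alpha s_1+s_1^2<1,
\]
so that $F_t(z_{s_1})\le|y_{s_1}|-1<0$ for $t>\xi+1/2$. The active function is therefore some $F_t$ to which \eqref{eq:slope} applies, and its slope at $z_{s_1}$ is negative if $k$ is small. Hence $U(z_s)\ge e^{At}\phi(t,s)>U(z_{s_1})$ for $s$ slightly smaller than $s_1$. By convexity, $s_*\ge s_1$.
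\end{proof}

\subsection{The chain seen from the helix}

The rate depends only on the sign of the slope, so the tumble chain is invariant under screw motions. Hence $\zeta=e^{-i\xi}y$, evaluated at $Y_n$, is a Markov chain on $\mathbb C$. Both $r$ and $h$ are functions of $\zeta$.

\begin{lem}[Return to the helix]\label{lem:return}
For all $z$, one has $\dE_z[h(Y_1)-h]\le-c\min(h,1)+C\delta$. If $h\le\sqrt\delta$ and $r\ge8\delta$, then $\dP_z(r(Y_1)\le r/2)\ge c_0$ for an absolute constant $c_0>0$.
\end{lem}

\begin{proof}
We use the following observation: if $E\ge s_1\ge0$, then $U(z_S)\le U(z_{s_1})$.

With probability at least $c$, there is $s_1\le C$ with $h_{s_1}\le h-\min(h,1)/2$ and $E\ge s_1$. On the complement take $s_1=0$. By Lemma \ref{lem:size}(i), $h(Y_1)\le h_{s_1}+b(20+E/L)+\delta E'$, which gives the first claim.

For the second claim, note that $r\le3$. With probability at least $c$ we have $|w|\ge1/2$, $E'\le1$, and $y_{s_1}$ belongs to the disc of center $(1-r/8)n_\xi$ and radius $r/100$ for some $s_1\le\min(4r,E)$. Then $r_{s_1}\le r/7$, and \eqref{eq:F} shows that $F_t(z_{s_1})<0$ for all $t\ge\xi_{s_1}-\alpha$. We bound $U(z_{s_1})$ from above by Lemma \ref{lem:size}(ii)--(iii) and $U(z_S)$ from below by (ii). This gives
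\[
\frac{r_S}{B+1}\le\frac r{7(B-1)}+2b+\frac{|S-s_1|}L.
\]
Since $S\le C(r+r_S)$, it follows that $r_S\le r/4$. Hence $r(Y_1)\le r/4+2\delta\le r/2$.
\end{proof}

The kernel of the tumble chain has a density that is locally bounded from below, so bounded sets are small for $\zeta$. By Lemma \ref{lem:return} and Foster's criterion \cite[Chapter 11]{MT}, $\zeta$ is positive Harris recurrent. From now on $\dP$ and $\dE$ refer to one step from its invariant law $\nu$.

If a stationary sequence has integrable increments, then these have mean zero, by the ergodic theorem. Applied to $h$, this gives
\begin{equation}\label{eq:h}
\dE[\min(h,1)]\le C\delta.
\end{equation}
So the exceptional event $\cN=\{h>\sqrt\delta\}\cup\{|w|<\alpha^2\}$ has probability at most $C\alpha^4$. On $\cN$ we only use $T\le E+\delta E'$. We shall apply Lemma \ref{lem:descent}(b) with a large absolute constant $K$. In expressions of the form $C/K$, the constant $C$ does not depend on $K$.

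\begin{lem}[Concentration near the helix]\label{lem:conc}
One has $\nu(r>\delta/\alpha)\le C\alpha^{0.9}$. If $C_1$ is a large enough absolute constant, then $\nu(\cG)\ge c$.
\end{lem}

\begin{proof}
Let $8\delta\le\delta_1\le\alpha$, and let $\Delta$ be the increment of $\log(r+\delta_1)$ over one step. The event $\cN$ contributes at most $C\alpha^4\log(1/\alpha)$ to $\dE[\Delta_+]$. Outside $\cN$, \eqref{eq:step} gives
\[
\Delta\le C\alpha+\log\Big(1+\frac{2D+Cb+2\delta E'}{r+\delta_1}\Big).
\]
If $r>K\alpha$, then $D/r\le C/K$ by Lemma \ref{lem:descent}(a). If $r\le K\alpha$, the directions with $|\sin\theta|<K'\alpha$ contribute at most $C\alpha\log(1/\alpha)$. For the other directions we use Lemma \ref{lem:descent}(b), the bound $\log(1+u)\le Cu^{0.9}$, the integrability of $|\sin\theta|^{-0.9}$, and \eqref{eq:h}. Altogether,
\[
\dE[\Delta_+]\le\frac CK\,\nu(r\ge\delta_1)+C\alpha^{0.9}+C(\delta/\delta_1)^{0.9}.
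\]
By Lemma \ref{lem:return}, $\dE[\Delta_-]\ge c_0\log(4/3)\,(\nu(r\ge\delta_1)-C\sqrt\delta)$. Since $\dE[\Delta]=0$, for large $K$ we obtain
\[
\nu(r\ge\delta_1)\le C\alpha^{0.9}+C(\delta/\delta_1)^{0.9}.
\]
The choice $\delta_1=\delta/\alpha$ gives the first claim.

We also get $\nu(r\le K_1\delta)\ge1/2$ for an absolute constant $K_1$. From such a point, consider the directions with $|w|\ge1/2$ and $|\theta+\pi/2|\le\pi/4$. For them $s_*\le C\delta$, by Lemma \ref{lem:descent}(c). If $E>s_*$ and $E'-10(K_1+1)\in[0,1]$, the run ends in $\cG$, provided that $C_1$ is large. All this has probability at least $c$, and stationarity gives $\nu(\cG)\ge c$.
\end{proof}

\subsection{The speed along the helix}

\begin{prop}[Positive speed]\label{prop:speed}
If $a$ is a large absolute constant and $\alpha$ is small enough, then $\dE[v_0T]>0$.
\end{prop}

\begin{proof}
Define
\[
\cA=\{r\le\delta/\alpha,\ \theta\in[0,\alpha],\ v_0\ge a|w|/2\}\setminus\cN,\qquad\Gamma=\dE[v_0T;\cA],\qquad R=\dE[r;\,h\le\sqrt\delta].
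\]

\emph{The gain.} Write $v_0=\cos\psi$ and $|w|=\sin\psi$. Then $\sigma(dv)=\sin\psi\,d\psi\,d\theta/4\pi$ and $m=\sqrt{1+a^2}\,|\sin(\psi-\psi_0)|$, where $\cot\psi_0=a$. In the setting of Lemma \ref{lem:long}, the event $\cA$ holds by \eqref{eq:m}, and the mean of $T$ is at least $k\ell/(2m)$. Integrating over $\theta$ and $\psi$, and using $\nu(\cG)\ge c$, we find
\begin{equation}\label{eq:gain}
\Gamma\ge c(a)\,\alpha\ell\log(1/\alpha)\qquad\text{with }c(a)>0.
\end{equation}

\emph{The other runs.} Recall that $\alpha\ell=\alpha^{2.75}$. We bound $\dE[D/|w|;\,(\cA\cup\cN)^c]$ by means of Lemma \ref{lem:descent}, according to the value of $r$.
\begin{itemize}
\item The region $r>K\alpha$ contributes at most $CR/K$, by (a).
\item In the region $\delta/\alpha<r\le K\alpha$, the directions with $|\sin\theta|\ge K'\alpha$ contribute at most $C(\delta+\alpha R)\log(1/\alpha)$, by (b) and \eqref{eq:h}. The others contribute at most $C\alpha^2\nu(r>\delta/\alpha)\le C\alpha^{2.9}$, by (a) and Lemma \ref{lem:conc}.
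\item In the region $r\le\delta/\alpha$, the angles within $\alpha^{1.9}$ of $\{0,\alpha,\pm\pi\}$ contribute at most $C\alpha^{2.9}$, by (a). The remaining directions are covered by (d), because $m\ge1/4$ when $v_0<a|w|/2$. By \eqref{eq:h}, they contribute at most $C\delta\alpha^{-6}+C\alpha L\sqrt\delta\le C\alpha\ell$.
\end{itemize}
Therefore
\begin{equation}\label{eq:D}
\dE[D/|w|;\,(\cA\cup\cN)^c]\le\big(C/K+C\alpha\log(1/\alpha)\big)R+C\alpha\ell.
\end{equation}

\emph{The balance.} The increment of $r$ has mean zero. By Lemma \ref{lem:return}, its negative part has mean at least $c_0(R-8\delta)/2$. On $\cA$, the increment is at most $2|w|T\le4v_0T/a$. Elsewhere we use \eqref{eq:step}, \eqref{eq:D} and $\dP(\cN)\le C\alpha^4$. For large $K$ and small $\alpha$, the terms containing $R$ can be absorbed, and
\[
R\le C\Gamma/a+C\alpha\ell.
\]
Using \eqref{eq:step} and \eqref{eq:D} once more,
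\[
\dE[v_0T]\ge\Gamma-\dE[T;\cA^c]\ge\Gamma-CR-C\alpha\ell\ge(1-C/a)\,\Gamma-C\alpha\ell.
\]
Fix $a\ge2C$. By \eqref{eq:gain}, the right-hand side is positive when $\alpha$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:escape}]
By Proposition \ref{prop:speed} and the law of large numbers for positive Harris chains \cite[Chapter 17]{MT}, under $U$ the first coordinate of $Y_n$ tends to $+\infty$ almost surely, from every starting point.

The required potential is
\[
\widehat U(z)=\max\big(U(z),e^{|z|}\big),
\]
which is convex and coercive. We may assume $A\ge2L$. By Lemma \ref{lem:size}(i), $\widehat U=U$ on a half-space $\{x>R_0\}$, and the two dynamics coincide there. The dynamics under $U$ is invariant under translation of $x$ by $2\pi L$. Hence there is a bounded set of positive Lebesgue measure from which, with probability at least $1/2$, the tumble chain stays in this half-space forever and its first coordinate tends to $+\infty$.

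Under $\widehat U$, starting from any ball and with any velocity, the second tumble takes place in that set with probability bounded from below. So the probability that the first coordinate of $X_t$ tends to $+\infty$ is bounded from below on each ball. By L\'evy's zero-one law, the process almost surely leaves each ball for good. Thus $|X_t|\to\infty$.

Finally, Lemma \ref{lem:size}(i) shows that $\log\widehat U$ differs by a bounded function from $\max(Ax/L+A|y|/b,\,|z|)$, which is positively homogeneous, Lipschitz and at least $|z|$. Hence, with constants now depending on $\chi$, we have $\widehat U\le C\widehat U(z)$ on $B(z,1)$, and $\widehat U(z-R_1z/|z|)\le\widehat U(z)/2$ for some $R_1$ and all $|z|\ge R_1$. By convexity, $c\widehat U(z)\le|q|\le C\widehat U(z)$ for all $q\in\partial\widehat U(z)$ and $|z|\ge R_1$.
\end{proof}

\end{document}
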